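\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\allowdisplaybreaks

\title{Elliptic Dynamical Quantum Groups of Type $A$\\ and Elliptic Schur Algebras}
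\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an action of the elliptic dynamical quantum group of $\gl_N$ on the non-localized equivariant elliptic cohomology of cotangent bundles of $N$-step flag varieties, and we find the exact polar divisor of each generator. We then compare the quantum group with the elliptic Schur algebra, which consists of all operators preserving both cohomology and compactly supported cohomology. The quantum group generates this algebra, extended by the dynamical shifts, if and only if the equivariant parameters contain no coset of the subgroup generated by the deformation parameter. The action descends to all Nakajima varieties of finite type $A$.
\end{abstract}

\section{Introduction}

There are two ways to let a quantum group act on the equivariant cohomology of a Nakajima variety. One is by convolution with Hecke correspondences. For the cotangent bundles of the varieties of $N$-step flags in $\C^n$, Ginzburg and Vasserot \cite{GV,Va} showed that the quantum affine algebra of $\gl_N$ maps onto the whole convolution algebra in $K$-theory if $q$ is not a root of unity. Schiffmann \cite{Sch} extended this to roots of unity for the form with divided powers. The other way is through the stable envelopes and $R$-matrices of Maulik and Okounkov \cite{MO}, whose elliptic version is due to Aganagic and Okounkov~\cite{AO}.

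Felder, Rim\'anyi and Varchenko \cite{FRV} followed the second way for Grassmannians. They showed that the generators $L_{ij}(w)$ of the elliptic dynamical quantum group $E_{\tau,y}(\gl_2)$ act on elliptic cohomology by what they call admissible difference operators. They bounded the poles by the hypersurfaces $w=z_a+y$ and the $2n+1$ hypersurfaces $\lambda=sy$, $|s|\le n$. Here the $z_a$ are the equivariant parameters and $\lambda$ is the dynamical parameter. An action of this kind for $\gl_N$ was announced in \cite{RTV}. Konno \cite{Ko} computed the action of the half-currents of the elliptic quantum group of $\gl_N$ on fixed point classes, that is, in localized cohomology; see also \cite{KM}. On the convolution side, Ginzburg, Kapranov and Vasserot \cite{GKV} proved a surjectivity theorem for the classical elliptic current algebras. Yang and Zhao \cite{YZ} constructed an action of a sheafified elliptic quantum group by Hecke correspondences, and left open its comparison with the stable envelope construction.

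Our first result, Theorem~\ref{th-action}, extends the main theorem of \cite{FRV} to all $N$ and makes it sharp. We give a closed formula for every $L_{ij}(w)$ and show that for $n\ge2$ its polar divisor is exactly
\[
\sum_{a=1}^n\{w=z_a+y\}+\sum_{k>j}\big(\{\lambda_j-\lambda_k=0\}+\{\lambda_j-\lambda_k=y\}\big).
\]
The dynamical part does not depend on $n$. For $N=2$ only two of the $2n+1$ hypersurfaces remain.

Our main result, Theorem~\ref{th-image}, says which operators the quantum group produces. We define the elliptic Schur algebra as the algebra of all operators that preserve both cohomology and compactly supported cohomology, and we prove that it is generated by tautological classes and Hecke correspondences of all ranks. Fix arbitrary points $z_1,\dots,z_n,y$ of the elliptic curve, and allow meromorphic functions of $\lambda$ as coefficients, as in the definition of the quantum group. Then the $L_{ij}(w)$ generate the Schur algebra, extended by the shifts of $\lambda$, near this point \emph{if and only if the set $\{z_1,\dots,z_n\}$ contains no coset of the cyclic group generated by $y$}. The $z_a$ may coincide or differ by multiples of $y$, and $y$ may be a torsion point. This is an elliptic dynamical version of the Ginzburg--Vasserot theorem, with the exact locus where it fails. It gives an irreducibility criterion for every fiber of elliptic cohomology (Corollary~\ref{cor-fiber}).

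Finally, Theorem~\ref{th-quiver} shows that the action descends to all Nakajima varieties of type $A_{N-1}$, with the same bound on the poles. For these varieties we do not claim that the bound is sharp, and we do not determine the image.

Several of our tools are borrowed. Lemma~\ref{l-exchange} is the standard argument of the algebraic Bethe ansatz, cf.~\cite{FV1}. The use of Gelfand--Zetlin bases follows \cite{FRV,Ko}, and the Gauss components in Section~\ref{s-image} are, up to normalization, the half-currents of \cite{Ko}. Our description of the Schur algebra is modeled on the residue construction of Hecke algebras \cite{GKV2}, and the induction in Proposition~\ref{p-gen} is that of \cite{BLM,Va}.

\subsection*{Notation}
We fix $N\ge2$ and $n\ge1$ and write $[n]=\{1,\dots,n\}$. Let $\Lambda=\Z+\tau\Z$, $E=\C/\Lambda$ and $E^{(m)}=E^m/S_m$. Let $\theta$ be the odd Jacobi theta function; its zeros are simple and form the set $\Lambda$. Put $\h^*=\C^N/\C(1,\dots,1)$, with standard generators $\epsilon_j$, and $\lambda_{ij}=\lambda_i-\lambda_j$. Let $\K$ be the field of meromorphic functions on $\h^*$, and let $(\tau_jf)(\lambda)=f(\lambda-y\epsilon_j)$.

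A \emph{coloring} of a finite set is a map $I$ from it to $[N]$. We put $I_k=I^{-1}(k)$ and call $\mu=(|I_1|,\dots,|I_N|)$ the \emph{type} of $I$. We set
\[
\Pi_I=\{(a,b):I(a)<I(b)\},\qquad d_I=\prod_{(a,b)\in\Pi_I}\theta(z_a-z_b),\qquad e_I=\prod_{(a,b)\in\Pi_I}\theta(z_a-z_b+y).
\]
The group $S_n$ acts on colorings of $[n]$ and on functions of $z$ in such a way that $\sigma e_I=e_{\sigma I}$. A tuple $(s_I)$ or a matrix $(\varphi_{IJ})$ is \emph{equivariant} if $\sigma s_I=s_{\sigma I}$, respectively $\sigma\varphi_{IJ}=\varphi_{\sigma I,\sigma J}$.

\section{The elliptic dynamical quantum group of $\gl_N$}

\subsection{The $R$-matrix}
Let $V=\C^N$, with basis vectors $v_i$ of weight $\epsilon_i$. We use Felder's $R$-matrix \cite{Fe} in the conventions of \cite{FV2,FRV}:
\begin{gather*}
R(z,\lambda)=\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}\alpha(z,\lambda_{ij})E_{ii}\otimes E_{jj}+\sum_{i\ne j}\beta(z,\lambda_{ij})E_{ij}\otimes E_{ji},\\
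\alpha(z,\ell)=\frac{\theta(z)\theta(\ell+y)}{\theta(z-y)\theta(\ell)},\qquad \beta(z,\ell)=-\frac{\theta(z+\ell)\theta(y)}{\theta(z-y)\theta(\ell)}.
\end{gather*}
Its value at $z=0$ is the flip $P$. It satisfies $R(z,\lambda)^{(12)}R(-z,\lambda)^{(21)}=1$ and
\begin{multline*}
R(z,\lambda-yh^{(3)})^{(12)}R(z+w,\lambda)^{(13)}R(w,\lambda-yh^{(1)})^{(23)}\\
=R(w,\lambda)^{(23)}R(z+w,\lambda-yh^{(2)})^{(13)}R(z,\lambda)^{(12)},
\end{multline*}
where $h^{(p)}$ is the weight of the $p$-th factor. A representation of $E_{\tau,y}(\gl_N)$ is a weight-graded $\K$-vector space with additive operators $L_{ij}(w)$ of weight $\epsilon_j-\epsilon_i$, such that $L_{ij}(w)f=(\tau_jf)L_{ij}(w)$ for $f\in\K$ and $L=\sum E_{ij}\otimes L_{ij}$ satisfies
\begin{equation}\label{e-RLL}
R(w_1-w_2,\lambda-yh^{(3)})^{(12)}L(w_1)^{(13)}L(w_2)^{(23)}=L(w_2)^{(23)}L(w_1)^{(13)}R(w_1-w_2,\lambda)^{(12)}.
\end{equation}
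For the tensor product $V(z_1)\otimes\dots\otimes V(z_n)$ of vector representations we denote these operators by $\sL_{ij}(w)$. The operator $\sL_{ij}(w)$ is $\tau_j$ followed by the $(i,j)$ entry, in the factor numbered $0$, of
\begin{equation}\label{e-tensor}
R\Big(w-z_1,\lambda-y\sum_{p>1}h^{(p)}\Big)^{(01)}R\Big(w-z_2,\lambda-y\sum_{p>2}h^{(p)}\Big)^{(02)}\cdots R(w-z_n,\lambda)^{(0n)}.
\end{equation}

\subsection{Words}\label{ss-words}
For an ordering $x=(x_1,\dots,x_m)$ of a set of variables, let $W(x)$ be the space of meromorphic functions of these variables and of $y,\lambda$, with values in $V^{\otimes m}$. Let $s_px$ be the ordering with $x_p$ and $x_{p+1}$ exchanged, and put
\[
S_p=R\Big(x_p-x_{p+1},\lambda-y\sum_{q>p+1}h^{(q)}\Big)^{(p,p+1)}P^{(p,p+1)}\colon W(s_px)\to W(x).
\]
By the two identities for $R$, a composition of such maps depends only on the initial and the final ordering. We use these compositions to identify the spaces $W(x)$ for all orderings. They have poles only on the hyperplanes $x_p-x_q+y\in\Lambda$, $p\ne q$, and on the \emph{resonant} hyperplanes $\lambda_{kl}+sy\in\Lambda$, where $k\ne l$ and $s\in\Z$.

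We write $B_{i_1}(x_1)\cdots B_{i_m}(x_m)$ for the vector $v_{i_1}\otimes\dots\otimes v_{i_m}\in W(x)$, and $A_{i_1}(x_1)\cdots A_{i_m}(x_m)$ for the corresponding coordinate covector. The definition of $S_p$ says that adjacent letters of the same color commute, and that for $i\ne k$
\begin{equation}\label{e-two}
\begin{aligned}
A_k(u)A_i(v)&=\alpha(u-v,\lambda_{ki})A_i(v)A_k(u)+\beta(u-v,\lambda_{ki})A_k(v)A_i(u),\\
B_i(v)B_k(u)&=\alpha(u-v,\lambda_{ki})B_k(u)B_i(v)+\beta(u-v,\lambda_{ik})B_i(u)B_k(v).
\end{aligned}
\end{equation}
Inside a longer word, $\lambda$ is replaced by $\lambda-y\rho$, where $\rho$ is the sum of the weights of the letters further to the right. For a set $U$ of variables we put $A_k(U)=\prod_{u\in U}A_k(u)$, and likewise for $B$.

The product \eqref{e-tensor} is the matrix of the identification $W(z,w)\to W(w,z)$. Hence
\begin{equation}\label{e-Lword}
\langle\eta,\sL_{ij}(w)\xi\rangle=\langle A_i(w)\eta,\ \xi B_j(w)\rangle
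\end{equation}
for any $A$-word $\eta$ and any $B$-word $\xi$ in $z_1,\dots,z_n$, in any orderings. The shift $\tau_j$ is accounted for by the letter $B_j(w)$ standing to the right of $\xi$.

\section{Gelfand--Zetlin bases}

\subsection{Orthogonality}
For a coloring $I$ of type $\mu$ put
\begin{gather*}
\eta_I=A_N(z_{I_N})\cdots A_1(z_{I_1}),\qquad \xi_I=B_1(z_{I_1})\cdots B_N(z_{I_N}),\\
\gamma^+_\mu=\prod_{k<l}\prod_{p=1}^{\mu_k}\theta(\lambda_{kl}-py),\qquad \gamma^-_\mu=\prod_{k<l}\prod_{p=1}^{\mu_k}\theta(\lambda_{kl}+(\mu_l-p)y).
\end{gather*}

\begin{Lemma}\label{l-orth}
For $I,J$ of type $\mu$ we have $\langle\eta_I,\xi_J\rangle=\delta_{IJ}\,\gamma^+_\mu d_I/(\gamma^-_\mu e_I)$.
\end{Lemma}
\begin{proof}
Order the variables within each block of $\xi_J$ as they are ordered in $\eta_I$. Pass from the ordering of $\xi_J$ to that of $\eta_I$ by a shortest sequence of adjacent transpositions. Its length is at most $\ell=\sum_{k<l}\mu_k\mu_l$, with equality only if $I=J$. In \eqref{e-two} the $\alpha$-term transposes two adjacent colors, and the $\beta$-term leaves the sequence of colors unchanged. To turn the increasing sequence of colors into the decreasing one takes at least $\ell$ transpositions. So the pairing vanishes for $I\ne J$, and for $I=J$ it is the product of the $\alpha$-terms.

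Let $a\in I_k$ and $b\in I_l$ with $k<l$, and suppose that they have $p$ and $q$ letters of their own color to the right, respectively. Their transposition contributes
\[
\frac{\theta(z_a-z_b)}{\theta(z_a-z_b+y)}\cdot\frac{\theta(\lambda_{kl}+(q-p-1)y)}{\theta(\lambda_{kl}+(q-p)y)}.
\]
The product of the second factors over $0\le q<\mu_l$ telescopes, and the formula follows.
\end{proof}

\subsection{Exchange relations}
\begin{Lemma}\label{l-exchange}
Let $i<k$, $|U|=m$ and $X=U\sqcup\{v\}$. For $x\in X$ put
\[
g(x)=\prod_{u\in U}\theta(x-u+y)\Big/\prod_{u\in X\setminus x}\theta(x-u).
\]
Then
\begin{align*}
A_i(v)A_k(U)&=\frac1{\theta(\lambda_{ik}-y)}\sum_{x\in X}g(x)\,\theta(\lambda_{ik}+(m-1)y+v-x)\,A_k(X\setminus x)A_i(x),\\
B_k(U)B_i(v)&=\frac{\theta(\lambda_{ik}+(m-1)y)}{\theta(\lambda_{ik})\theta(\lambda_{ik}-y)}\sum_{x\in X}g(x)\,\theta(\lambda_{ik}+x-v)\,B_i(x)B_k(X\setminus x).
\end{align*}
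\end{Lemma}
\begin{proof}
The case $m=0$ is trivial, and the case $m=1$ is \eqref{e-two} solved for the $\alpha$-terms. In general, move the letter of color $i$ through the block in $m$ steps. At each step it either keeps its variable or trades it with its neighbor. The result is a combination of the words on the right-hand side. These are linearly independent by Lemma~\ref{l-orth}, so each coefficient may be computed using any ordering of $U$.

When the letter keeps its variable $x$ in passing $u$, the factor is
\[
\frac{\theta(x-u+y)}{\theta(x-u)}\cdot\frac{\theta(\lambda_{ik}+sy)}{\theta(\lambda_{ik}+(s-1)y)}.
\]
Here $s=m-1,\dots,0$ in the successive steps for $A$, and $s=0,\dots,m-1$ for $B$. The word with $x=v$ arises only by keeping the variable at every step. For $x\in U$, order $U$ so that $x$ is met first. The word then arises only by trading at the first step and keeping afterwards. The first step contributes
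\[
\frac{\theta(y)\,\theta(\lambda_{ik}+(m-1)y+v-x)}{\theta(x-v)\,\theta(\lambda_{ik}+(m-2)y)}\ \text{ for }A,\qquad
\frac{\theta(y)\,\theta(\lambda_{ik}+x-v)}{\theta(x-v)\,\theta(\lambda_{ik}-y)}\ \text{ for }B.
\]
In all cases the product telescopes to the stated coefficient.
\end{proof}

\subsection{Chains}
From now on $z_0=w$. Let $I$ be a coloring of $[n]$ of type $\mu$, and let $i\in[N]$. An \emph{$i$-chain} for $I$ is a sequence $a_{N+1}=0,a_N,\dots,a_{i+1}$ with $a_k\in I_k\cup\{a_{k+1}\}$. It produces the coloring $K$ of $\{0\}\cup[n]$ of type $\kappa=\mu+\epsilon_i$ given by
\[
K_k=(I_k\cup\{a_{k+1}\})\setminus\{a_k\}\quad(k>i),\qquad K_i=I_i\cup\{a_{i+1}\},\qquad K_k=I_k\quad(k<i).
\]
We then write $I\xrightarrow{i}K$. The pair $(I,K)$ determines $i$ and the chain, and $K(a)\le I(a)$ for all $a\in[n]$. Put
\begin{gather*}
g_{IK}=\prod_{k>i}\frac{\prod_{b\in I_k}\theta(z_{a_k}-z_b+y)}{\prod_{b\in K_k}\theta(z_{a_k}-z_b)},\qquad
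\Theta_i=\prod_{k>i}\theta(\lambda_{ik})\theta(\lambda_{ik}-y),\\
\psi^+_{IK}=\prod_{k>i}\theta(\lambda_{ik}+(\kappa_k-\kappa_i)y+z_{a_{k+1}}-z_{a_k}),\qquad
\psi^-_{IK}=\prod_{k>i}\theta(\lambda_{ik}+z_{a_k}-z_{a_{k+1}}),
\end{gather*}
where $k$ runs up to $N$.

\begin{Proposition}\label{p-branch}
Let $I,J$ have types $\mu,\nu$, and let $\kappa=\mu+\epsilon_i=\nu+\epsilon_j$. Then
\[
A_i(w)\eta_I=\frac{\gamma^+_\mu}{\gamma^+_\kappa}\sum_{I\xrightarrow{i}K}g_{IK}\psi^+_{IK}\,\eta_K,\qquad
\xi_JB_j(w)=\frac{\gamma^-_\kappa}{\Theta_j\,\tau_j\gamma^-_\nu}\sum_{J\xrightarrow{j}K}g_{JK}\psi^-_{JK}\,\xi_K.
\]
\end{Proposition}
\begin{proof}
Use Lemma~\ref{l-exchange} to move $A_i$ to the right through the blocks $N,\dots,i+1$. Block $i$ lies further to the right, so $\lambda_{ik}$ is replaced by $\lambda_{ik}-\mu_iy$. Similarly move $B_j$ to the left through the blocks $N,\dots,j+1$; here $\lambda_{jk}$ is not shifted. The prefactors are as stated because
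\[
\frac{\gamma^+_\kappa}{\gamma^+_\mu}=\prod_{k>i}\theta(\lambda_{ik}-\kappa_iy),\qquad
\frac{\gamma^-_\kappa}{\tau_j\gamma^-_\nu}=\prod_{k>j}\theta(\lambda_{jk}+(\kappa_k-1)y).\qedhere
\]
\end{proof}

\begin{Lemma}\label{l-cancel}
Let $I\xrightarrow{i}K$. Apart from poles on $z_a-z_b\in\Lambda$ with $0\le a<b\le n$, the function $e_Ig_{IK}/e_K$ has only simple poles, and they lie on $z_a-w+y\in\Lambda$ with $a\in[n]$.
\end{Lemma}
\begin{proof}
Put $I(0)=N+1$. An element $a$ equals $a_k$ exactly when $K(a)<k\le I(a)$. Consider a factor $\theta(z_a-z_b+y)$ of $e_K$ with $b\ne0$. Then $K(a)<K(b)\le I(b)$. If $I(a)<I(b)$, the factor occurs in $e_I$. Otherwise $a=a_k$ for $k=I(b)$, and it occurs in the numerator of $g_{IK}$.
\end{proof}

\section{Equivariant elliptic cohomology of partial flag varieties}

\subsection{The cohomology schemes}\label{ss-schemes}
For $\mu\in\Z_{\ge0}^N$ with $\sum\mu_k=n$, let $X_\mu$ be the cotangent bundle of the variety of flags in $\C^n$ with successive quotients of dimensions $\mu_1,\dots,\mu_N$. The group $G=U(n)\times U(1)$ acts on it, the second factor by scaling the fibers. The fixed points of its maximal torus $T$ are labeled by the colorings of type $\mu$. The elliptic cohomology schemes \cite{GKV,Ga}, extended by the dynamical parameters as in \cite{AO,FRV}, are
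\begin{gather*}
\hat E_T(\pt)=E^n\times E\times E^{N-1},\qquad \hat E_G(\pt)=E^{(n)}\times E\times E^{N-1},\\
\hat E_G(X_\mu)=\prod_kE^{(\mu_k)}\times E\times E^{N-1},\qquad \hat E_T(X_\mu)=\hat E_G(X_\mu)\times_{E^{(n)}}E^n.
\end{gather*}
The coordinates on $\hat E_T(\pt)$ are $z$, $y$ and $\lambda_{1N},\dots,\lambda_{N-1,N}$.

The structure map $p_T\colon\hat E_T(X_\mu)\to\hat E_T(\pt)$ is finite and flat, and $\hat E_T(X_\mu)$ is a union of copies of $\hat E_T(\pt)$ labeled by the colorings. A local section of $p_{T*}\mathcal O$ is therefore a tuple $(s_I)$ of holomorphic functions. Away from the \emph{diagonals} $z_a=z_b$ the tuple is arbitrary. Near a generic point of the diagonal $z_a=z_b$ the only condition is
\begin{equation}\label{e-GKM}
s_I=s_{(ab)I}\quad\text{on }z_a=z_b .
\end{equation}

\subsection{Admissible line bundles and difference operators}
We adapt the definitions of \cite[Section 5]{FRV}. If the $\ell_r$ are integral linear forms, the multipliers of $\prod\theta(\ell_r)^{m_r}$ under lattice translations depend only on the quadratic form $Q=\sum m_r\ell_r^2$. We say that a function with these multipliers \emph{has form $Q$}. Such functions are the meromorphic sections of a line bundle $\cL(Q)$. Put
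\[
Q_I=2\sum_{a=1}^nz_a\lambda_{I(a),N}+\sum_{(a,b)\in\Pi_I}\big((z_a-z_b)^2+2yz_a\big).
\]
This form is invariant under the stabilizer $S_I\subset S_n$ of $I$, so it defines a line bundle on $\hat E_G(X_\mu)$. Its pull-back $\mathcal T_\mu$ to $\hat E_T(X_\mu)$ is the \emph{twisting bundle}, and the bundles $p_T^*\mathcal M\otimes\mathcal T_\mu$ are called \emph{admissible}.

The sheaf $\cH_T(X_\mu)=p_{T*}\mathcal T_\mu$ is locally free. Its local sections are described as above, with $s_I$ a section of $\cL(Q_I)$; condition \eqref{e-GKM} is read on the hyperplane $z_a=z_b$ of the universal cover. The global sections of $\cH_T(X_\mu)\otimes\mathcal M$ are the $T$-equivariant \emph{elliptic cohomology classes of degree $\mathcal M$}. If $\mathcal M$ comes from $\hat E_G(\pt)$, the equivariant tuples among them are the $G$-equivariant classes.

\begin{Definition}
An \emph{admissible difference operator} from $X_\nu$ to $X_\mu$, of degree $\cL$ and shift $\tau_j$, is an operator $s\mapsto(\sum_J\varphi_{IJ}\tau_js_J)_I$ in which $\varphi_{IJ}$ is a meromorphic section of $\cL\otimes\cL(Q_I-\tau_jQ_J)$. Its \emph{polar divisor} is the least effective divisor $D$ on $\hat E_T(\pt)$ such that the operator defines a morphism of sheaves
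\[
\tau_j^*\cH_T(X_\nu)\to\cH_T(X_\mu)\otimes\cL(D).
\]
For an operator on $\bigsqcup_\nu X_\nu$ the degree may depend on $\nu$, and we take the least $D$ that works for all~$\nu$.
\end{Definition}

Such an operator maps classes of degree $\mathcal M$ to classes of degree $\tau_j^*\mathcal M\otimes\cL(D)$. Since the sheaves are locally free, $D$ can be computed at the generic points of hypersurfaces.

\subsection{The stable envelope}
For $f\in W(z)$ of weight $\mu$ put
\begin{equation}\label{e-stab}
\Stab(f)_I=\frac{e_I}{\gamma^+_\mu}\langle\eta_I,f\rangle,\qquad\text{so that}\qquad \Stab^{-1}(s)=\gamma^-_\mu\sum_J\frac{s_J}{d_J}\,\xi_J
\end{equation}
by Lemma~\ref{l-orth}. This change of basis is expressed by weight functions in \cite{FRV,Ko}; we do not need that expression.

\begin{Lemma}\label{l-diag}
Near a generic point of the hyperplane $z_a=z_b$, the map $\Stab$ identifies holomorphic $V^{\otimes n}$-valued functions with holomorphic tuples satisfying \eqref{e-GKM}.
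\end{Lemma}
\begin{proof}
All the identifications of Section~\ref{ss-words} are holomorphic there. If two orderings differ by the exchange of $z_a$ and $z_b$, the identification between them is the identity matrix on $z_a=z_b$. Indeed, we can make the two variables adjacent, exchange them by $R(0,\cdot)P=1$, and move them back. So $\eta_I=\eta_{(ab)I}$ and $\xi_I=\xi_{(ab)I}$ on this hyperplane, and clearly also $e_I=e_{(ab)I}$. Thus $\Stab(f)$ satisfies \eqref{e-GKM}.

Conversely, $1/d_J$ is regular if $J(a)=J(b)$. Otherwise $1/d_J$ and $1/d_{(ab)J}$ have simple poles with opposite residues. So $\Stab^{-1}(s)$ is holomorphic if $s$ satisfies \eqref{e-GKM}.
\end{proof}

\section{The action and its poles}

Define $L_{ij}(w)=\Stab\circ\,\sL_{ij}(w)\circ\Stab^{-1}$. Let $D_j(w)$ be the divisor of $\Theta_j\prod_{a=1}^n\theta(w-z_a-y)$ on $\hat E_T(\pt)$.

\begin{Theorem}\label{th-action}
Let $w\in\C$ and $i,j\in[N]$.
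\begin{enumerate}
\item[(i)] We have $(L_{ij}(w)s)_I=\sum_JL_{ij}(w)_{IJ}\,\tau_js_J$, where
\begin{equation}\label{e-formula}
L_{ij}(w)_{IJ}=\frac1{\Theta_j}\sum_{K:\ I\xrightarrow{i}K,\ J\xrightarrow{j}K}\frac{e_I\,d_K}{e_K\,d_J}\;g_{IK}\,\psi^+_{IK}\;g_{JK}\,\psi^-_{JK}.
\end{equation}
\item[(ii)] The $L_{ij}(w)$ are equivariant admissible difference operators, and they satisfy \eqref{e-RLL}.
\item[(iii)] The polar divisor of $L_{ij}(w)$ on $\bigsqcup_\nu X_\nu$ is at most $D_j(w)$. It equals $D_j(w)$ if $n\ge2$.
\item[(iv)] If $(a,b)\in\Pi_I\setminus\Pi_J$, then $L_{ij}(w)_{IJ}$ vanishes on $z_a-z_b+y\in\Lambda$.
\end{enumerate}
\end{Theorem}

The degree of $L_{ij}(w)$, computed in Section~\ref{ss-degree}, and the divisor $D_j(w)$ both come from $\hat E_G(\pt)$. So the operators also act on $G$-equivariant classes.

\begin{Remark}
Let $N=2$, and label a fixed point by the set $I_1$. Then $\mathcal T_\mu$ is the twisting bundle of \cite{FRV}. For $L_{22}$, $L_{12}$ and $L_{21}$ the sum \eqref{e-formula} has at most one term, and it gives the formulas of \cite[Sections 6.1, 6.2]{FRV}. These three operators and the quantum determinant determine $L_{11}$, so our action is the one constructed there. In this case the new information in (iii) concerns $L_{11}$.
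\end{Remark}

\subsection{Proof of parts (i) and (ii)}\label{ss-degree}
By \eqref{e-Lword} and \eqref{e-stab},
\begin{equation}\label{e-entry}
L_{ij}(w)_{IJ}=\frac{e_I}{\gamma^+_\mu}\cdot\frac{\tau_j\gamma^-_\nu}{d_J}\,\langle A_i(w)\eta_I,\ \xi_JB_j(w)\rangle ,
\end{equation}
where $\mu,\nu$ are the types of $I,J$. Inserting Proposition~\ref{p-branch} and applying Lemma~\ref{l-orth} to colorings of $\{0\}\cup[n]$ gives \eqref{e-formula}. This formula is equivariant. The relations \eqref{e-RLL} hold because $\Stab$ preserves weights and commutes with multiplication by functions.

It remains to compute the multipliers. Normalize $\lambda_N=0$. For a word $\mathsf w$ with colors $i_p$ and variables $x_p$ put
\[
Q(\mathsf w)=2\sum_px_p\lambda_{i_p}+2y\sum_{p<q,\ i_p\ne i_q}(x_p+\lambda_{i_p}-r_py),\qquad r_p=|\{q>p:i_q=i_p\}|.
\]
The functions $\alpha(z,\ell)$ and $\beta(z,\ell)$ have forms $2y(z+\ell)$ and $2z(\ell+y)$. Comparison with \eqref{e-two} shows that each nonzero entry of $S_p$, with row word $\mathsf w$ and column word $\mathsf w'$, has form $Q(\mathsf w)-Q(\mathsf w')$. So the same holds for the pairing of any two words. Up to forms in $y,\lambda$ that depend only on $i,j,\mu$,
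\begin{align*}
Q(A_i(w)\eta_I)+(\text{form of }e_I)&=Q_I+2w(\lambda_i+(n-\mu_i)y),\\
Q(\xi_JB_j(w))+(\text{form of }d_J)&=Q_J+2y\sum_{J(a)\ne j}z_a+2w\lambda_j\\
&=\tau_jQ_J+2(1-\delta_{jN})y\sum_az_a+2w\lambda_j.
\end{align*}
Hence \eqref{e-entry} has form $Q_I-\tau_jQ_J+M$, where
\[
M=2w(\lambda_{ij}+(n-\mu_i)y)-2(1-\delta_{jN})y\sum_az_a+M_0(y,\lambda)
\]
and $M_0$ depends only on $i,j,\mu$. The form $M$ is symmetric in $z$ and independent of $I,J$. So $L_{ij}(w)$ is admissible, and its degree is the restriction of $\cL(M)$ to the given value of $w$.\qed

\subsection{Proof of parts (iii) and (iv)}\label{ss-poles}
By \eqref{e-formula} and Lemma~\ref{l-cancel}, the entries have at most simple poles on the components of $D_j(w)$. Their other possible poles are on $z_a=w$ and on the diagonals. Formula \eqref{e-entry} shows that there is no pole on $z_a=w$. At a generic point of a diagonal the matrix \eqref{e-tensor} is holomorphic, so by Lemma~\ref{l-diag} the operator maps local sections to local sections. This proves the bound in (iii).

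Lemma~\ref{l-cancel}, applied to $J\xrightarrow{j}K$, shows that $L_{ij}(w)_{IJ}\,e_J/e_I$ has no pole on $z_a-z_b+y\in\Lambda$ for $a,b\in[n]$. This gives (iv).

Now let $n\ge2$, $k>j$ and $m=\max(i,k)$. List colorings of $[n]$ by their values, and take
\[
I=(j,k,m,\dots,m),\qquad J=(k,i,m,\dots,m).
\]
A coloring $K$ in \eqref{e-formula} has $K(1)\le j$ and $K(2)\le\min(i,k)$. All its values are at most $m$, and their sum is $j+\min(i,k)+(n-1)m$. So $K(1)=j$, $K(2)=\min(i,k)$, and $K=m$ elsewhere.

This $K$ does occur. The chain for $J$ passes through $0,1$ if $i\le k$, and through $0,2,1$ if $i>k$. The chain for $I$ passes through $0,2$ if $i<k$, and is constant otherwise. The chain for $J$ has $a_k\ne a_{k+1}$, and so does the chain for $I$ when $i=j$. Therefore $\psi^+_{IK}\psi^-_{JK}$ does not vanish on any hyperplane $\lambda_{jk}=sy$, and the entry has poles on both $\lambda_{jk}=0$ and $\lambda_{jk}=y$. Since $K(1)<K(0)$, it also has a pole on $w=z_1+y$, coming from $e_K$.

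For $j=N$ take $I=(N,1,N,\dots,N)$ and $J=(i,1,N,\dots,N)$. There is again a single term, and it has a pole on $w=z_2+y$. By equivariance all the hypersurfaces $w=z_a+y$ occur.\qed

\begin{Remark}
The dynamical poles cannot be removed by rescaling $\Stab$ on $X_\mu$ by a meromorphic section $c_\mu(y,\lambda)$ of a line bundle. For $i=j$, the orders of the entry above along the hypersurfaces $\lambda_{jk}=sy$, $s\in\Z$, add up to $-2$. Multiplication by $c_\mu/\tau_jc_\mu$ does not change this sum.
\end{Remark}

\section{The elliptic Schur algebra}

\subsection{Localization at a point}
Fix any point of $E^{(n)}\times E$. Represent it by $o=(z^o,y^o)\in\C^n\times\C$, chosen so that $z^o_a=z^o_b$ whenever $z^o_a-z^o_b\in\Lambda$. Call an irreducible hypersurface of $\C^n\times\C\times\h^*$ \emph{relevant} if it contains one of the subspaces $\{(\sigma z^o,y^o)\}\times\h^*$, $\sigma\in S_n$.

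Let $\tilde\cR$ be the ring of meromorphic functions with no poles on relevant hypersurfaces, and let $\cR=\tilde\cR^{S_n}$. An element of $\tilde\cR$ is a unit if it does not vanish identically on any of these subspaces. So $\cR$ is a local ring, with maximal ideal $\mathfrak m$ and residue field $\K$. Since $\tilde\cR$ is stable under divided differences, we have $\tilde\cR=\cR\otimes_{\C[z]^{S_n}}\C[z]$. Hence for every subgroup $S\subset S_n$
\begin{equation}\label{e-inv}
\tilde\cR^S=\cR\otimes_{\C[z]^{S_n}}\C[z]^S .
\end{equation}

Let $H_\mu\cong\tilde\cR^{S_I}$ be the algebra of equivariant tuples $(s_I)$ of type $\mu$ with entries in $\tilde\cR$, and let $H=\bigoplus_\mu H_\mu$. This is the $G$-equivariant elliptic cohomology localized at $o$. It is written on the universal cover, where our line bundles are trivial. By \eqref{e-inv}, $H$ is a free $\cR$-module of rank $N^n$ with a basis of polynomial tuples. The tuple $e=(e_I)$ is the Euler class of the cotangent bundle, so $H^c=eH$ is the compactly supported cohomology.

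\begin{Definition}
The \emph{elliptic Schur algebra} at $o$ is
\[
\cS=\{\varphi\in\End_\cR H:\varphi(H^c)\subset H^c\}.
\]
We put $\hat\cS=\bigoplus_{m\in\Gamma}\cS\tau^m$, where $\Gamma=\Z^N/\Z(1,\dots,1)$ and $\tau^m=\prod_j\tau_j^{m_j}$ acts on $H$ componentwise.
\end{Definition}

At a generic point of a relevant hypersurface, a polynomial basis of $H$ is a frame for the tuples described in Section~\ref{ss-schemes}. So $\End_\cR H$ consists of the equivariant meromorphic matrices $(\varphi_{IJ})$ that preserve those tuples at all such points.

\begin{Lemma}\label{l-res}
Let $\varphi\in\End_\cR H$. In the following statements only relevant hypersurfaces are considered.
\begin{enumerate}
\item[(i)] The function $d_J\varphi_{IJ}$ has no poles, and $\varphi_{IJ}+\varphi_{I,(ab)J}$ has no pole on $z_a=z_b$.
\item[(ii)] We have $\varphi\in\cS$ if and only if, for all $I,J$ and all $(a,b)\in\Pi_I\setminus\Pi_J$, the entry $\varphi_{IJ}$ vanishes on $z_a-z_b+y\in\Lambda$.
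\end{enumerate}
\end{Lemma}
\begin{proof}
For (i), apply $\varphi$ to the tuple whose only nonzero entry is $d_J$ at $J$, and to the indicator tuple of $\{J,(ab)J\}$. For (ii), note that $\varphi\in\cS$ means $e^{-1}\varphi e\in\End_\cR H$. This can fail only on the hyperplanes $z_a-z_b+y\in\Lambda$. There it says that all $\varphi_{IJ}e_J/e_I$ are regular.
\end{proof}

By Theorem~\ref{th-action}(iii) and (iv), $L_{ij}(w)\in\cS\tau_j$ whenever $w\notin z^o_a+y^o+\Lambda$ for all $a$.

\subsection{Hecke operators}
For colorings $I,J$ of $[n]$ put
\[
\omega_{IJ}=\prod_{(a,b)\in\Pi_I\setminus\Pi_J}\theta(z_a-z_b+y)\Big/\prod_{(a,b)\in\Pi_J\setminus\Pi_I}\theta(z_a-z_b).
\]
For $k<N$ and $r\ge1$ let $\sE_k^{(r)}$ be the following matrix. Its entry is $\omega_{IJ}$ if $I$ arises from $J$ by recoloring a set $C$ of $r$ elements from $k+1$ to $k$, and it is zero otherwise. Define $\sF_k^{(r)}$ in the same way, recoloring from $k$ to $k+1$.

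For such $I,J$, every pair $(a,b)\in\Pi_J\setminus\Pi_I$ has $I(a)=I(b)$. So for $s\in H$ the $I$-th entry of $\sE_k^{(r)}s$ or $\sF_k^{(r)}s$ has at most simple poles, on diagonals about which it is symmetric. It is therefore regular. By Lemma~\ref{l-res}(ii), $\sE_k^{(r)}$ and $\sF_k^{(r)}$ belong to $\cS$.

The power sums of $z_C$ are, up to sign, the differences of those of $z_{I_k}$ and $z_{J_k}$. By \eqref{e-inv}, for these $I,J$,
\begin{equation}\label{e-bimod}
\text{the ring }\tilde\cR^{S_I\cap S_J}\text{ is generated by }\tilde\cR^{S_I}\text{ and }\tilde\cR^{S_J}.
\end{equation}
Thus, by taking sums of products with elements of $H$ on both sides, we can multiply the entry $\omega_{IJ}$ of a Hecke operator by any element of $\tilde\cR^{S_I\cap S_J}$.

\begin{Proposition}\label{p-gen}
For every $o$, the algebra $\cS$ is generated by the multiplication operators $H$ and the operators $\sE_k^{(r)}$, $\sF_k^{(r)}$.
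\end{Proposition}
\begin{proof}
Let $\cS'$ be the subalgebra they generate. Fix two types, and order the $S_n$-orbits of pairs $(I,J)$ of these types by comparing all the numbers
\[
r_{pq}(I,J)=|\{a:I(a)\le p,\ J(a)\ge q\}|,
\]
which determine the orbit. If $(a,b)\in\Pi_I\cap\Pi_J$, then $(I,(ab)J)>(I,J)$.

Let $\varphi\in\cS$, and let $(I,J)$ be maximal in its support. By Lemma~\ref{l-res}(i), $\varphi_{IJ}$ has no pole on $z_a=z_b$ for $(a,b)\in\Pi_I\cap\Pi_J$. Together with the rest of that lemma this gives $\varphi_{IJ}\in\tilde\cR^{S_I\cap S_J}\omega_{IJ}$. By successive subtraction it is therefore enough to prove the following claim.

\emph{For each $(I,J)$ and each $f\in\tilde\cR^{S_I\cap S_J}$ there is $\varphi\in\cS'$, supported on pairs $\le(I,J)$, with $\varphi_{IJ}=f\omega_{IJ}$.}

We use induction on $\sum_a|I(a)-J(a)|$. For $I=J$ take a multiplication operator. Suppose next that $I(a)<J(a)$ for some $a$. Choose such an $a$ with $l=J(a)$ maximal, and put $k=I(a)$, $C=I_k\cap J_l$ and $r=|C|$. By maximality,
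\begin{equation}\label{e-max}
J(b)\le l\quad\text{whenever }I(b)\le k+1 .
\end{equation}
Let $I'$ arise from $I$ by giving $C$ the color $k+1$. By \eqref{e-inv} and the argument with power sums, $f$ is a sum of products $f''(z_C)f'$, where $f''$ is a symmetric polynomial and $f'\in\tilde\cR^{S_{I'}\cap S_J}$. We may assume that there is one product. Let $\varphi'$ be given by the induction hypothesis for $(I',J)$ and $f'$. Let $\varphi''$ be $\sE_k^{(r)}$ with each entry multiplied by $f''$ of the recolored variables. Put $\varphi=\varphi''\varphi'$.

A contribution to an entry $(\tilde I,\tilde J)$ of $\varphi$ comes from a pair $(\tilde I',\tilde J)\le(I',J)$ by recoloring a set $\tilde C$ of $r$ elements. For $p\ne k$ the recoloring does not change $r_{pq}$, so $r_{pq}(\tilde I,\tilde J)\le r_{pq}(I,J)$. For $q\le l$ we have
\[
r_{kq}(\tilde I,\tilde J)\le r_{kq}(I',J)+r=r_{kq}(I,J).
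\]
For $q>l$ we have $r_{kq}(\tilde I,\tilde J)\le r_{k+1,q}(\tilde I,\tilde J)\le r_{k+1,q}(I,J)=0$ by \eqref{e-max}. So $\varphi$ has the required support.

If $(\tilde I,\tilde J)=(I,J)$, equality at $(p,q)=(k,l)$ forces $J\ge l$ on $\tilde C\subset I_k$, and so $\tilde C=C$. Thus $\varphi_{IJ}=f\omega_{II'}\omega_{I'J}$. By \eqref{e-max}, the set $\Pi_I\setminus\Pi_{I'}=C\times I_{k+1}$ is disjoint from $\Pi_J$, and the set $\Pi_{I'}\setminus\Pi_I=(I_k\setminus C)\times C$ is contained in $\Pi_J$. Hence $\omega_{II'}\omega_{I'J}=\omega_{IJ}$.

In the remaining case $I(a)>J(a)$ for some $a$. Reverse the order of the colors and use $\sF$ in place of $\sE$. The reversal preserves the order on orbits, because $|\{a:I(a)>p,\ J(a)<q\}|-r_{pq}(I,J)$ depends only on $p,q$ and the types.
\end{proof}

\begin{Remark}
Up to sign, $\omega_{IJ}$ is the fixed point kernel of convolution with the conormal bundle of the orbit through $(I,J)$ in the product of two flag varieties. So $\sE_k^{(r)}$ and $\sF_k^{(r)}$ are the Hecke correspondences of rank $r$. Conversely, convolution with any class on the Steinberg variety preserves compact supports. In this sense $\cS$ is the algebra of all convolution operators. The proofs do not use this interpretation.
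\end{Remark}

\subsection{Divided powers}
\begin{Definition}
The point $o$ is \emph{acyclic} if the image of $\{z^o_1,\dots,z^o_n\}$ in $E$ contains no coset of the subgroup generated by $y^o$.
\end{Definition}

If $y^o\in\Lambda$, the point is never acyclic. If $y^o$ has infinite order in $E$, or order greater than $n$, it always is.

\begin{Lemma}\label{l-divided}
If $o$ is acyclic, then $\cS$ is generated by $H$ and the operators $\sE_k^{(1)}$, $\sF_k^{(1)}$.
\end{Lemma}
\begin{proof}
Fix a pair $(I,J)$ in the support of $\sE_k^{(r)}$, with recolored set $C$. Consider the $f\in\tilde\cR^{S_I\cap S_J}$ such that the subalgebra in question contains the operator supported on the orbit of $(I,J)$ with entry $f\omega_{IJ}$. By \eqref{e-bimod} they form an ideal. Compose $r$ copies of $\sE_k^{(1)}$, each multiplied by a polynomial in the recolored variable. This shows that the ideal contains $\mathrm{Sh}(F)(z_C)$ for every $F\in\C[t_1,\dots,t_r]$, where
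\[
\mathrm{Sh}(F)=\sum_{\sigma\in S_r}\sigma\bigg(F(t)\prod_{p<q}\frac{\theta(t_q-t_p+y)}{\theta(t_q-t_p)}\bigg).
\]

Let $t^o$ be an $r$-element submultiset of $z^o$. Draw an arrow $q\to p$ when $t^o_p\equiv t^o_q+y^o\pmod\Lambda$. An oriented cycle would give a coset, so there is none. We can therefore order $t^o$ so that $\theta(t^o_q-t^o_p+y^o)\ne0$ for all $p<q$. The value of $\mathrm{Sh}(F)$ at $(t^o,y^o)$ depends only on finite jets of $F$ at the points of $S_rt^o$. Choose the jet of $\prod_{p<q}\theta(t_q-t_p)/\theta(t_q-t_p+y^o)$ at $t^o$, and zero jets at the other points. The value is then the order of the stabilizer of $t^o$, which is not zero.

So a generic polynomial $F$ of large degree gives a nonzero value for each of the finitely many $t^o$. Then $\mathrm{Sh}(F)(z_C)$ is a unit, and the subalgebra contains $\sE_k^{(r)}$. For $\sF_k^{(r)}$ the argument is the same, with the order of the $t_p$ reversed. Now apply Proposition~\ref{p-gen}.
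\end{proof}

\section{The image of the quantum group}\label{s-image}

Let $\cU\subset\hat\cS$ be the subring generated by $\cR$, the projections onto the weight spaces $H_\mu$, and the operators $L_{ij}(w)$ with $w\notin z^o_a+y^o+\Lambda$ for all $a$. It is graded by $\Gamma$.

\begin{Theorem}\label{th-image}
We have $\cU=\hat\cS$ if and only if $o$ is acyclic.
\end{Theorem}

The proof is completed in Section~\ref{ss-proof}. We call $w$ \emph{generic} if $w\notin z^o_a+\Z y^o+\Lambda$ for all $a$.

\subsection{Inverses}
\begin{Lemma}\label{l-inverse}
If a homogeneous element of $\cU$ is invertible in $\hat\cS$, then it is invertible in $\cU$.
\end{Lemma}
\begin{proof}
By the Cayley--Hamilton theorem, if $\varphi\in\End_\cR H$ and $\det\varphi$ is a unit, then $\varphi^{-1}\in\cR[\varphi]$. This settles degree $0$.

Next we show that $L_{jj}(w)=\varphi\tau_j$ is invertible in $\hat\cS$ for generic $w$. Consider a nonzero off-diagonal entry of $\sL_{jj}(w)$ in the tensor basis. By \eqref{e-tensor}, at the first position where its row and column differ, the column has color $j$. So the matrix is triangular for a lexicographic order. Its diagonal entries are products of functions $\alpha(w-z_a,\lambda_{jk}+sy)$, which are units of $\tilde\cR$.

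Hence $\det\varphi$ is a unit times $\det\Stab/\tau_j\det\Stab$. By \eqref{e-stab}, the zeros and poles of $\det\Stab$ lie on resonant hyperplanes and on hyperplanes whose equations do not involve $\lambda$. The former are not relevant, and the latter cancel in the ratio. So $\det\varphi$ is a unit.

Finally let $u\in\cU$ be invertible in $\hat\cS$ and of degree $m$. Every element of $\Gamma$ is a nonnegative combination of the $\epsilon_j$, so some product $u'$ of operators $L_{jj}(w)$ has degree $-m$. Then $u^{-1}=u'(uu')^{-1}\in\cU$.
\end{proof}

\subsection{Gauss decomposition}
Let $w$ be generic. Write a coloring $K$ of $\{0\}\cup[n]$ as $(c,K')$, where $c=K(0)$ and $K'=K|_{[n]}$. For $i,j\le c$ define matrices with entries
\[
(L^+_{ic})_{IK'}=\frac{e_I}{e_K}\,g_{IK}\psi^+_{IK},\qquad (L^-_{cj}\tau_j^{-1})_{K'J}=\frac{d_K}{d_J\Theta_j}\,g_{JK}\psi^-_{JK}
\]
when $I\xrightarrow{i}K$ and $J\xrightarrow{j}K$, respectively, and zero otherwise. Then \eqref{e-formula} reads
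\begin{equation}\label{e-gauss}
L_{ij}(w)=\sum_{c\ge\max(i,j)}L^+_{ic}L^-_{cj}.
\end{equation}
Only the constant chain contributes to $L^+_{cc}$ and to $L^-_{cc}\tau_c^{-1}$. These two operators are multiplications by units of $H$, and
\begin{equation}\label{e-cartan}
L^+_{cc}L^-_{cc}=u_c\,\chi_c(w)\,\tau_c,\qquad
\chi_c(w)_I=\prod_{I(a)>c}\frac{\theta(w-z_a+y)}{\theta(w-z_a)}\prod_{I(a)<c}\frac{\theta(w-z_a)}{\theta(w-z_a-y)}.
\end{equation}
Here $u_c$ acts on each $H_\mu$ by a unit of $\cR$ that does not depend on $w$.

\begin{Lemma}\label{l-gauss}
We have $L^+_{ic}L^-_{cj}\in\cU$ for all $i,j\le c$.
\end{Lemma}
\begin{proof}
Use descending induction on $c$. If $i=c$ or $j=c$, the claim follows from \eqref{e-gauss} and the induction hypothesis. In general
\[
L^+_{ic}L^-_{cj}=(L^+_{ic}L^-_{cc})(L^+_{cc}L^-_{cc})^{-1}(L^+_{cc}L^-_{cj}),
\]
and the middle factor lies in $\cU$ by Lemma~\ref{l-inverse}.
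\end{proof}

\begin{Lemma}\label{l-cartan}
If $o$ is acyclic, then $H\subset\cU$.
\end{Lemma}
\begin{proof}
By \eqref{e-cartan} and Lemmas~\ref{l-inverse} and~\ref{l-gauss}, the $\cR$-algebra $\cU\cap H_\mu$ contains $\chi_c(w)/\chi_c(w')$ for all generic $w,w'$. By \eqref{e-inv}, $H_\mu/\mathfrak mH_\mu=\K\otimes\mathcal O(Z)$. Here $Z$ is the finite scheme of factorizations $\prod_a(x-z^o_a)=f_1(x)\cdots f_N(x)$ into monic polynomials of degrees $\mu_1,\dots,\mu_N$. Let $\mathcal A\subset\mathcal O(Z)$ be the subalgebra generated by the ratios above at $y=y^o$. By Nakayama's lemma it is enough to show that $\mathcal A=\mathcal O(Z)$. Equivalently, $\mathcal A$ must separate the points and the tangent vectors of $Z$.

Put $\vartheta_c(w)=\prod_{I(a)\ge c}\theta(w-z_a)$ and $\phi_c(w)=\vartheta_c(w+y^o)/\vartheta_c(w)$. Then
\[
\chi_c(w)=\phi_{c+1}(w)\,\phi_1(w-y^o)/\phi_c(w-y^o).
\]
We have $\phi_{N+1}=1$, and $\phi_1(w)$ is constant on $Z$. By descending induction on $c$, all the ratios $\phi_c(w)/\phi_c(w')$ belong to $\mathcal A$.

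Suppose that these ratios agree at two points of $Z$. The divisors of $\vartheta_c$ on $E$ at the two points then differ by a divisor invariant under translation by $y^o$. Its support lies in the image of $\{z^o_a\}$, so it is empty by acyclicity. By our choice of $z^o$, the polynomials $f_{\ge c}=f_c\cdots f_N$ agree for all $c$. So the two points coincide.

Suppose that a tangent vector $\partial$ kills these ratios, and put $\zeta(w)=\partial\log\vartheta_c(w)$. This is a meromorphic function of $w$ with poles in $\{z^o_a\}+\Lambda$. It changes by a constant under translation by $y^o$, and also under translation by an element of $\Lambda$. By acyclicity it has no poles. Near $w=z^o_a$ the ratio $\vartheta_c(w)/f_{\ge c}(w)$ is holomorphic and invertible. So $\partial f_{\ge c}/f_{\ge c}$ is a rational function without poles that vanishes at infinity. Hence $\partial f_{\ge c}=0$ for all $c$, and $\partial=0$.
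\end{proof}

\subsection{Proof of Theorem \ref{th-image}}\label{ss-proof}
Let $o$ be acyclic. By Lemma~\ref{l-cartan}, \eqref{e-cartan} and Lemma~\ref{l-inverse}, the algebra $\cU$ contains $H$ and all $\tau_c^{\pm1}$. So it contains the inverses of the $L^\pm_{cc}$. By Lemma~\ref{l-gauss} it then contains $L^+_{k,k+1}$ and $L^-_{k+1,k}\tau_k^{-1}$.

The nonzero entries of these two matrices are indexed by $(I,K')$ and $(K',I)$, respectively, where $K'$ arises from $I$ by recoloring one element $a$ from $k+1$ to $k$. Write $\sim$ for equality up to a unit of $\tilde\cR$. The factors involving $w$ or $\lambda$ are units, and so is $\theta(y)$ because $y^o\notin\Lambda$. With $B=I_{k+1}\setminus\{a\}$ we get
\begin{gather*}
g_{IK}\sim\prod_{b\in B}\frac{\theta(z_a-z_b+y)}{\theta(z_a-z_b)},\\
\frac{e_I}{e_K}\sim\frac{\prod_{b\in I_k}\theta(z_b-z_a+y)}{\prod_{b\in B}\theta(z_a-z_b+y)},\qquad
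\frac{d_K}{d_I}\sim\frac{\prod_{b\in B}\theta(z_a-z_b)}{\prod_{b\in I_k}\theta(z_b-z_a)}.
\end{gather*}
So the two entries are $\sim\omega_{IK'}$ and $\sim\omega_{K'I}$. By equivariance the units are invariant under $S_I\cap S_{K'}$. By \eqref{e-bimod}, $\sF_k^{(1)}$ and $\sE_k^{(1)}$ belong to $\cU$. Lemma~\ref{l-divided} now gives $\cU=\hat\cS$.

Conversely, suppose that the $z^o_a$ with $a\in C$ run once through a coset of the subgroup generated by $y^o$. Let $Y$ be the affine subspace defined by $y=y^o$ and $z_a=z^o_a$ for $a\in C$. It is stable under the shifts, and it lies in no polar hypersurface of the entries of the generators $L_{ij}(w)$ of $\cU$. We claim that
\begin{equation}\label{e-block}
L_{ij}(w)_{IJ}\big|_Y=0\qquad\text{if }C\subset J_N\text{ and }C\not\subset I_N .
\end{equation}
By continuity we may take $w$ generic. In each term of \eqref{e-formula}, the product of all factors other than $g_{JK}$ is regular at a generic point of $Y$, by Lemma~\ref{l-cancel}. Since $K\le I$ on $[n]$, we have $C\not\subset K_N$. So $j<N$, and the chain for $J$ has $a_N\in C$. There is $b\in C\subset J_N$ with $z^o_b\equiv z^o_{a_N}+y^o\pmod\Lambda$. The factor $\theta(z_{a_N}-z_b+y)$ of $g_{JK}$ vanishes on $Y$, and the denominator of $g_{JK}$ does not. This proves \eqref{e-block}.

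Let $\mathbf 1$ and $\mathbf N$ be the constant colorings with values $1$ and $N$. The corresponding summands of $H$ both equal $\cR$, and $e=1$ on them. So $\varphi_{\mathbf1\mathbf N}\in\cR$ for all $\varphi\in\cS$, and the matrix unit in this position belongs to $\cS$. If $\varphi\tau^m$ is a product of operators $L_{ij}(w)$ and weight projections, then $\varphi_{\mathbf1\mathbf N}$ vanishes on $Y$ by \eqref{e-block}. Since $Y\supset\{o\}\times\h^*$, this entry lies in $\mathfrak m$. Such products span $\cU$ over $\cR$, so the matrix unit is not in $\cU$.\qed

\subsection{Fibers}
By Theorem~\ref{th-action}, the fiber $\bar H=H/\mathfrak mH$ is a representation of $E_{\tau,y^o}(\gl_N)$ for every $o$. Its dimension over $\K$ is $N^n$. The image $\bar H^c$ of $H^c$ is a subrepresentation. It is nonzero because $e_{\mathbf 1}=1$.

\begin{Corollary}\label{cor-fiber}
\begin{enumerate}
\item[(i)] If $o$ is acyclic, then $\bar H^c$ is the only irreducible subrepresentation of $\bar H$.
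\item[(ii)] For arbitrary $o$, the representation $\bar H$ is irreducible if and only if $z^o_a-z^o_b+y^o\notin\Lambda$ for all $a,b\in[n]$, including $a=b$.
\end{enumerate}
\end{Corollary}
\begin{proof}
(i) Let $s\in H\setminus\mathfrak mH$ and $t\in H^c$. Since $s$ is part of a basis of $H$, some $\cR$-linear map $H\to H^c$ sends $s$ to $t$. This map lies in $\cS$, hence in $\cU$. So every nonzero subrepresentation contains $\bar H^c$.

(ii) If the condition holds, then $o$ is acyclic and $e$ is a unit, and (i) applies. If it fails for some $a\ne b$, then $e$ is not a unit, so $\bar H^c\ne\bar H$ by Nakayama's lemma. If $y^o\in\Lambda$, then $o$ is not acyclic. By Section~\ref{ss-proof}, the subrepresentation generated by the summand for $\mathbf N$ then misses the summand for $\mathbf1$.
\end{proof}

\section{Nakajima varieties of type $A$}

Let $m_1,\dots,m_r\in[N-1]$ and $n=\sum_sm_s$. Let $M(\mathsf v)$ be the Nakajima variety of the quiver $A_{N-1}$ with dimension vector $\mathsf v$, the standard stability condition, and one framing line at the vertex $N-m_s$ for each $s$. Every framing is of this form. The torus $T'=U(1)^r\times U(1)$ acts on $M(\mathsf v)$, with $U(1)^r$ acting on the framing lines and the last factor scaling the arrows of one orientation. We denote its equivariant parameters by $u_1,\dots,u_r,y$, and we extend elliptic cohomology by $E^{N-1}$ as before.

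Identify $[n]$ with the set of pairs $(s,p)$, $1\le p\le m_s$, and define
\[
\iota\colon\hat E_{T'}(\pt)\to\hat E_T(\pt),\qquad z_{s,p}=u_s+(p-1)y.
\]
Specializations of this kind relate quiver varieties to flag varieties in \cite{BR,Di}. Call a coloring \emph{strict} if $I(s,1)<\dots<I(s,m_s)$ for every $s$. We use two known facts.

\begin{enumerate}
\item[(a)] The scheme $\hat E_{T'}(M(\mathsf v))$ is finite and flat over $\hat E_{T'}(\pt)$, by equivariant formality. The tautological bundles $\mathcal V_k$ define a closed embedding of it into $\hat E_{T'}(\pt)\times\prod_kE^{(\mathsf v_k)}$. See \cite[Section 2]{AO}, which relies on \cite{MN}.
\item[(b)] The $T'$-fixed points of $\bigsqcup_{\mathsf v}M(\mathsf v)$ are isolated. They are labeled by $r$-tuples of Young diagrams, where the $s$-th diagram has at most $m_s$ rows and at most $N-m_s$ columns. With a suitable choice of coordinates, the box in row $p$ and column $q$ of that diagram contributes the weight $u_s+(p-1)y$ to $\mathcal V_{N-m_s+p-q}$. See, for example, \cite[Section 4.3]{Di}.
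\end{enumerate}

\begin{Lemma}\label{l-quiver}
Let $M(\mathsf v)$ be nonempty, and define $\mu$ by $\mu_1+\dots+\mu_k=\mathsf v_k+\sum_s\max(0,k-N+m_s)$ for $k<N$. Then $\hat E_{T'}(M(\mathsf v))$ is isomorphic over $\hat E_{T'}(\pt)$ to the reduced union of the components of $\iota^*\hat E_T(X_\mu)$ labeled by strict colorings.
\end{Lemma}
\begin{proof}
By flatness and the localization theorem, $\hat E_{T'}(M(\mathsf v))$ is reduced and is the union of the components given by the fixed points. If row $p$ of the $s$-th diagram has length $\ell_{s,p}$, put $I(s,p)=N-m_s+p-\ell_{s,p}$. This is a bijection from the fixed points of $M(\mathsf v)$ to the strict colorings of type $\mu$. By (b), the weights of $\mathcal V_k$ at $I$ are the $z_{s,p}$ with $I(s,p)\le k$ and $p>k-N+m_s$.

Add to them the $z_{s,p}$ with $p\le k-N+m_s$, which do not depend on $I$. The result is the collection of all $z_a$ with $I(a)\le k$. Adding a fixed family of effective divisors is a closed embedding. So by (a) we obtain a closed embedding of $\hat E_{T'}(M(\mathsf v))$ into $\hat E_{T'}(\pt)\times\prod_{k<N}E^{(\mu_1+\dots+\mu_k)}$. Taking partial sums of divisors embeds $\iota^*\hat E_T(X_\mu)$ into the same variety. The two components labeled by a strict coloring have the same image.
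\end{proof}

Restrict $\mathcal T_\mu$ to this subscheme, and let $\cH_{T'}(M(\mathsf v))$ be its direct image on $\hat E_{T'}(\pt)$. Admissible difference operators and their polar divisors are defined as before.

\begin{Theorem}\label{th-quiver}
The matrices $(\iota^*L_{ij}(w)_{IJ})$, with $I$ and $J$ strict, define admissible difference operators on the sheaves $\cH_{T'}(M(\mathsf v))$. They satisfy \eqref{e-RLL}, and their polar divisors are at most $\iota^*D_j(w)$. In particular the dynamical poles are bounded by the divisor of $\Theta_j$, for every dimension vector and every framing.
\end{Theorem}
\begin{proof}
The image of $\iota$ lies neither in a diagonal nor in $D_j(w)$, and $\iota$ commutes with the shifts. So the entries, the morphisms of sheaves and the relations of Theorem~\ref{th-action} can all be pulled back by~$\iota$.

By Lemma~\ref{l-quiver}, $\bigoplus_{\mathsf v}\cH_{T'}(M(\mathsf v))$ is the quotient of $\bigoplus_\mu\iota^*\cH_T(X_\mu)$ by the subsheaf of sections with $s_I=0$ for all strict $I$. We must show that the operators preserve this subsheaf. Let $I$ be strict and $J$ not strict. Then there are $a=(s,p)$ and $b=(s,p+1)$ with $(a,b)\in\Pi_I\setminus\Pi_J$. On the image of $\iota$ we have $z_a-z_b+y=0$. Hence $\iota^*L_{ij}(w)_{IJ}=0$ by Theorem~\ref{th-action}(iv), as required.
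\end{proof}

\begin{thebibliography}{99}
\bibitem{AO} M.~Aganagic, A.~Okounkov, Elliptic stable envelopes, \emph{J. Amer. Math. Soc.} \textbf{34} (2021), 79--133, arXiv:1604.00423.
\bibitem{BLM} A.~Beilinson, G.~Lusztig, R.~MacPherson, A geometric setting for the quantum deformation of $GL_n$, \emph{Duke Math. J.} \textbf{61} (1990), 655--677.
\bibitem{BR} T.~M.~Botta, R.~Rim\'anyi, Bow varieties: stable envelopes and their 3d mirror symmetry, arXiv:2308.07300.
\bibitem{Di} H.~Dinkins, On the vertex functions of type $A$ quiver varieties, arXiv:2308.05094.
\bibitem{Fe} G.~Felder, Elliptic quantum groups, in \emph{XIth International Congress of Mathematical Physics} (Paris, 1994), International Press, 1995, 211--218.
\bibitem{FRV} G.~Felder, R.~Rim\'anyi, A.~Varchenko, Elliptic dynamical quantum groups and equivariant elliptic cohomology, \emph{SIGMA} \textbf{14} (2018), 132, arXiv:1702.08060.
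\bibitem{FV1} G.~Felder, A.~Varchenko, Algebraic Bethe ansatz for the elliptic quantum group $E_{\tau,\eta}(sl_2)$, \emph{Nuclear Phys. B} \textbf{480} (1996), 485--503.
\bibitem{FV2} G.~Felder, A.~Varchenko, Elliptic quantum groups and Ruijsenaars models, \emph{J. Statist. Phys.} \textbf{89} (1997), 963--980.
\bibitem{Ga} N.~Ganter, The elliptic Weyl character formula, \emph{Compos. Math.} \textbf{150} (2014), 1196--1234.
\bibitem{GKV} V.~Ginzburg, M.~Kapranov, E.~Vasserot, Elliptic algebras and equivariant elliptic cohomology, arXiv:q-alg/9505012.
\bibitem{GKV2} V.~Ginzburg, M.~Kapranov, E.~Vasserot, Residue construction of Hecke algebras, \emph{Adv. Math.} \textbf{128} (1997), 1--19.
\bibitem{GV} V.~Ginzburg, E.~Vasserot, Langlands reciprocity for affine quantum groups of type $A_n$, \emph{Int. Math. Res. Not.} (1993), 67--85.
\bibitem{Ko} H.~Konno, Elliptic stable envelopes and finite-dimensional representations of elliptic quantum group, \emph{J. Integrable Syst.} \textbf{3} (2018), arXiv:1803.01540.
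\bibitem{KM} H.~Konno, K.~Motegi, Gelfand--Tsetlin bases for elliptic quantum groups, arXiv:2408.09712.
\bibitem{MO} D.~Maulik, A.~Okounkov, Quantum groups and quantum cohomology, \emph{Ast\'erisque} \textbf{408} (2019).
\bibitem{MN} K.~McGerty, T.~Nevins, Kirwan surjectivity for quiver varieties, \emph{Invent. Math.} \textbf{212} (2018), 161--187, arXiv:1610.08121.
\bibitem{RTV} R.~Rim\'anyi, V.~Tarasov, A.~Varchenko, Elliptic and $K$-theoretic stable envelopes and Newton polytopes, \emph{Selecta Math.} \textbf{25} (2019), arXiv:1705.09344.
\bibitem{Sch} O.~Schiffmann, Quantum affine algebras at roots of unity and equivariant $K$-theory, arXiv:math/9808038.
\bibitem{Va} E.~Vasserot, Affine quantum groups and equivariant $K$-theory, \emph{Transform. Groups} \textbf{3} (1998), 269--299.
\bibitem{YZ} Y.~Yang, G.~Zhao, Quiver varieties and elliptic quantum groups, arXiv:1708.01418.
\end{thebibliography}

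\end{document}
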